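\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb C}
\newcommand{\pal}{\partial}

\begin{document}

\title{\bf A short proof of the Dubrovin--Mazzocco theorem on the Schlesinger equations.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Schlesinger equations $S_{(n,m)}$ govern isomonodromic deformations of
$m\times m$ Fuchsian systems with $n+1$ singular points. Dubrovin and Mazzocco
showed that the apparent singularities of the scalar reduction, together with
suitable momenta, are rational Darboux coordinates for these equations, and they
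found the Hamiltonians. We give a short proof for all $n$, $m$ and all pairwise
distinct exponents, resonant or not. Birationality comes from Liouville's theorem
and a dimension count. The symplectic form and the Hamiltonians come from a single
residue formula.
\end{abstract}

\tableofcontents

\section{Introduction.}

Let $m,n\ge2$, and let $u=(u_1,\dots,u_n)$ range over $n$-tuples of distinct
complex numbers. Matrices $A_1(u),\dots,A_n(u)$ of size $m$ solve the
\emph{Schlesinger equations} $S_{(n,m)}$ \cite{Sch} if
\begin{equation}\label{sch}
\frac{\pal A_l}{\pal u_k}=\frac{[A_k,A_l]}{u_k-u_l}\quad(l\ne k),\qquad
\frac{\pal A_k}{\pal u_k}=\sum_{l\ne k}\frac{[A_l,A_k]}{u_k-u_l}.
\end{equation}
Along a solution the Fuchsian system
\begin{equation}\label{sys}
\Phi'=A(z)\Phi,\qquad A(z)=\sum_{k=1}^n\frac{A_k}{z-u_k},\qquad {}'=\pal=\frac{d}{dz},
\end{equation}
has constant monodromy. The matrix $A_\infty=-A_1-\dots-A_n$ and the conjugacy
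classes of the $A_k$ are constant too.

We therefore fix the eigenvalues $\lambda^{(k)}_1,\dots,\lambda^{(k)}_m$ of $A_k$
for $k=1,\dots,n,\infty$, with total sum zero. Let $\mathcal M$ be the space of
systems (\ref{sys}) with given poles, with these eigenvalues and with
$A_\infty=\diag(\lambda_1^{(\infty)},\dots,\lambda_m^{(\infty)})$, taken modulo
diagonal conjugations. When each $A_k$ has simple spectrum, $\mathcal M$ is a
\emph{generic reduced symplectic leaf}. Its symplectic form is
\begin{equation}\label{omega}
\omega(\xi,\eta)=\sum_{k=1}^n\tr\big(A_k[U_k,V_k]\big),\qquad
\xi A_k=[U_k,A_k],\quad \eta A_k=[V_k,A_k],
\end{equation}
and its dimension is $2g$, where
$$
g=\frac{m(m-1)(n-1)}{2}-(m-1).
$$
(The sign in (\ref{omega}) is that of the form $\omega_K$ in \cite{DM}.) For $m=2$,
Darboux coordinates on $\mathcal M$ are classically obtained from the apparent
singularities of a second order equation. They turn (\ref{sch}) into the sixth
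Painlev\'e equation and the Garnier systems \cite{Ok}. B.~Dubrovin and
M.~Mazzocco \cite{DM} extended this to every $m$, as follows.

Let $e=(1,0,\dots,0)$. The first component $y=e\Phi$ of a solution of (\ref{sys})
satisfies $y^{(l)}=b_l\Phi$, where the rows $b_l$ are defined by
\begin{equation}\label{rows}
b_0=e,\qquad b_{l+1}=b_l'+b_lA .
\end{equation}
Let $B(z)$ be the matrix with rows $b_0,\dots,b_{m-1}$, and let
$R(z)=\prod_k(z-u_k)$. Since $R^lb_l$ is polynomial in $z$, so is
$$
\Delta(z)=R(z)^{m(m-1)/2}\det B(z).
$$
If $\Delta\not\equiv0$, then $y$ solves the \emph{scalar reduction}
\begin{equation}\label{scal}
Ly=0,\qquad L=\pal^m-\sum_{l=0}^{m-1}d_l(z)\,\pal^l,\qquad
(d_0,\dots,d_{m-1})=b_mB^{-1}.
\end{equation}
The roots of $\Delta$ other than the $u_k$ are the \emph{apparent singularities}
of $L$. We shall see that $\deg\Delta\le g$. Call the system \emph{nondegenerate}
if $L$ exists and has $g$ distinct apparent singularities $q_1,\dots,q_g$. In that
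case put
\begin{equation}\label{pH}
p_i=\res_{z=q_i}\Big(d_{m-2}+\frac12d_{m-1}^2\Big),\qquad
\mathcal H_k=-\res_{z=u_k}\Big(d_{m-2}+\frac12d_{m-1}^2\Big).
\end{equation}
Diagonal conjugations do not change $L$. The main theorem of \cite{DM} is the
following.

\begin{thm}[Dubrovin--Mazzocco]\label{main}
Suppose that each of $A_1,\dots,A_n,A_\infty$ has pairwise distinct eigenvalues.
\begin{enumerate}
\item The nondegenerate systems form a nonempty Zariski open set
$\mathcal M^\circ\subset\mathcal M$. The pairs $(q_i,p_i)$ are rational
coordinates on it, and they identify it with a Zariski open subset of the $g$-th
symmetric power of $\C^2$.
\item On $\mathcal M^\circ$ one has $\omega=\sum_{i=1}^g dp_i\wedge dq_i$.
\item In these coordinates the equations $S_{(n,m)}$ become
\begin{equation}\label{ham}
\frac{\pal q_i}{\pal u_k}=\frac{\pal\mathcal H_k}{\pal p_i},\qquad
\frac{\pal p_i}{\pal u_k}=-\frac{\pal\mathcal H_k}{\pal q_i}.
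\end{equation}
\end{enumerate}
\end{thm}

The word \emph{rational} stands for three assertions. The elementary symmetric
functions of the $q_i$, and those of the $p_i$, are rational in $u$ and in the
entries of the $A_k$. There is a section $A_k=A_k(q,p)$ that is rational and
symmetric in the pairs $(q_i,p_i)$; ours is also rational in $u$ and in the
eigenvalues. Finally, every system with the same poles, eigenvalues and pairs is
diagonally conjugate to this section. The set $\mathcal M^\circ$ is the whole
domain on which the $g$ pairs are defined. By Lemma \ref{poles} it is cut out by
the conditions used in \cite{DM}: the sums $\sum_ku_k(A_k)_{1j}$, $j\ge2$, are
nonzero, and the $q_i$ differ from each other and from the $u_k$.

The proof in \cite{DM} has three long stages. The scalar equations are
parametrized by solving the conditions for the absence of logarithms at the $q_i$.
A system is then rebuilt from a scalar equation with irreducible monodromy, by a
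factorization lemma of Bolibruch and a chain of Schlesinger transformations.
Lastly, I.~Krichever's form \cite{Kr} is evaluated on the scalar equation by
separate series expansions at the $q_i$ and at the $u_k$. The parametrization was
later reworked for $m=3$ by Ivanics \cite{Iv}. In rank two the coordinates are
known on curves of any genus and for irregular singularities
\cite{Iw,Ko,KLSS}. For holomorphic connections on compact curves, Dimakis, Dinh
and Xu \cite{DDX} recently used apparent singularities and their residue
parameters to construct Lagrangian correspondences. We know of no proof of the
whole of Theorem \ref{main} other than the original one.

Our proof dispenses with the first two stages. Given two systems with the same
coordinates, we apply the adjoint of one scalar operator to the solutions of the
adjoint of the other. This produces a vector function that has no poles and
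vanishes at infinity, and injectivity follows. One triangular example shows that
$\mathcal M^\circ$ is nonempty for all eigenvalues, because the eigenvalues can be
changed without changing $\Delta$. A dimension count then gives the rational
section. For the third stage we keep the idea of \cite{DM} to use Krichever's
form, but we need only the leading terms of the local solutions. A singular point
$x$ of $L$, apparent or not, contributes $dh\wedge dx$, where $h$ is the residue
of $d_{m-2}+\frac12d_{m-1}^2$ at $x$. This accounts for both formulae (\ref{pH})
at once. Apart from the textbook theory of linear differential equations
\cite{CL}, the only outside result used is Zariski's main theorem.

Section 2 contains the residue formula. Section 3 proves part 1 of the theorem,
and Section 4 proves parts 2 and 3.

\section{Hamiltonian structure and residues.}

From now on $\delta$ denotes the exterior derivative with respect to parameters,
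taken at fixed $z$. The poles $u_k$ are among the parameters.

\subsection{The extended two-form.}

We need the Hamiltonian description of (\ref{sch}) from \cite{JMMS} in the
following form. Let the $A_k$ vary in their conjugacy classes, and put
\begin{equation}\label{Omega}
\Omega=\omega+\sum_{k=1}^n\delta H_k\wedge\delta u_k,\qquad
H_k=\frac12\res_{z=u_k}\tr A^2=\sum_{l\ne k}\frac{\tr A_kA_l}{u_k-u_l}.
\end{equation}

\begin{lm}\label{kernel}
Let $\xi$ be the sum of the $k$-th Schlesinger vector field and an infinitesimal
simultaneous conjugation. Then $\Omega(\xi,\eta)=0$ for every tangent vector
$\eta$ with $\eta u=0$ and $\eta A_\infty=0$.
\end{lm}

\begin{proof}
By (\ref{sch}) we have $\xi A_l=[U_l+D,A_l]$, where $D$ does not depend on $l$,
$U_l=A_k/(u_k-u_l)$ for $l\ne k$, and $U_k=\sum_{l\ne k}A_l/(u_k-u_l)$. Hence
$\omega(\xi,\eta)=\sum_l\tr\big((U_l+D)\,\eta A_l\big)=\eta H_k$. The second term
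of $\Omega$ contributes $-\eta H_k$.
\end{proof}

\subsection{Residues of Krichever's form.}

Let $Y(z)$ be an invertible multivalued matrix function on a punctured
neighborhood of a point $x$. Both $Y$ and $x$ depend holomorphically on
parameters, while the monodromy matrix of $Y$ around $x$ does not. Following
\cite{Kr}, consider the two-form
$$
w(Y)=\frac12\tr(\theta\wedge\theta'),\qquad \theta=Y^{-1}\delta Y .
$$
A turn around $x$ conjugates $\theta$ by a constant matrix, so $w(Y)$ is single
valued in $z$. The same holds for the other traces in this subsection.

\begin{lm}\label{local}
Let $K$, $\Lambda$ be constant diagonal matrices, $K$ with integer entries, and
let $G$ be holomorphic and invertible at $0$. If $Y=t^{-K}G(t)\,t^\Lambda$ with
$t=z-x$, then
\begin{equation}\label{resw}
\res_{z=x}w(Y)=\tr(\Lambda\,\gamma_0\wedge\gamma_0)+\delta h\wedge\delta x,
\end{equation}
where $\gamma_0=G(0)^{-1}\delta G(0)$ and
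$h=\frac12\res_{z=x}\tr\,(Y'Y^{-1})^2$. If $Y=z^{-K}G(1/z)\,z^\Lambda$ and $G(0)$
is constant, then $\res_{z=\infty}w(Y)=0$.
\end{lm}

\begin{proof}
Let $\delta_0$ be the derivative at fixed $t$, so that
$\delta=\delta_0-\delta x\,\pal$. Then $\theta=\theta_0-J\,\delta x$, where
$$
J=Y^{-1}Y',\qquad \theta_0=Y^{-1}\delta_0Y=t^{-\Lambda}\gamma\,t^{\Lambda},\qquad
\gamma=G^{-1}\delta_0G .
$$
The identity $\delta_0J=\theta_0'+[J,\theta_0]$ gives
$2\tr(J\theta_0')=\delta_0\tr J^2$. Therefore
\begin{align*}
2w(Y)&=\tr(\theta_0\wedge\theta_0')+\tr(J\theta_0'-J'\theta_0)\wedge\delta x\\
&=\tr(\gamma\wedge\gamma')+\frac2t\tr(\Lambda\,\gamma\wedge\gamma)
+\big(\delta_0\tr J^2-(\tr J\theta_0)'\big)\wedge\delta x .
\end{align*}
Taking the residue at $t=0$ gives (\ref{resw}). At infinity the same formula holds
with $t=z$ and without the $\delta x$ term. There $\gamma=O(1/z)$, so
$w(Y)=O(z^{-3})$.
\end{proof}

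The next lemma is the gauge invariance found in \cite{Kr}. We prove it for gauge
transformations that may have zeros and poles.

\begin{lm}\label{gauge}
Let $A(z)$ and $B(z)$ be rational matrices depending on parameters, with
$\det B\not\equiv0$. Let $x$ run over a finite set of distinct points that
contains $\infty$ and all poles of $A$, $B$, $B^{-1}$. Near each $x$ choose a
fundamental matrix $\Phi_x$ of $\Phi'=A\Phi$ with constant monodromy around $x$.
Then
$$
\sum_x\res_{z=x}w(\Phi_x)=\sum_x\res_{z=x}w(B\Phi_x).
$$
\end{lm}

\begin{proof}
Passing from $\Phi_x$ to $B\Phi_x$ replaces $\theta$ by $\theta+\sigma$, where
$\sigma=\Phi_x^{-1}\beta\,\Phi_x$ and $\beta=B^{-1}\delta B$. We have
$\theta'=\Phi_x^{-1}\delta A\,\Phi_x$ and
$\sigma'=\Phi_x^{-1}(\beta'+[\beta,A])\Phi_x$. Hence
\begin{align*}
2w(B\Phi_x)-2w(\Phi_x)
&=\tr\big(\sigma\wedge(\sigma'+2\theta')\big)+\big(\tr(\theta\wedge\sigma)\big)'\\
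&=\tr\big(\beta\wedge(\beta'+[\beta,A]+2\,\delta A)\big)
+\big(\tr(\theta\wedge\sigma)\big)' .
\end{align*}
The first term is the same rational function of $z$ for every $x$, so its residues
add up to zero. The second term has no residue.
\end{proof}

\section{The scalar reduction and its inverse.}

In this section the spectra of $A_1,\dots,A_n$ need not be simple. Nondegenerate
systems are understood to have diagonal $A_\infty$ with distinct entries. Put
$$
c_j=\sum_{k=1}^nu_k(A_k)_{1j},\qquad c=(c_2,\dots,c_m),
$$
so that $A_{1j}(z)=c_jz^{-2}+O(z^{-3})$ whenever $(A_\infty)_{1j}=0$. We also write
$$
\rho=\diag(0,1,\dots,m-1),\qquad S=\diag(1,z,\dots,z),
$$
and $[s]_l=s(s-1)\cdots(s-l+1)$. A row $r$ is \emph{cyclic} for a square matrix
$M$ if $r,rM,rM^2,\dots$ span the space of rows.

If $\Phi$ is a fundamental matrix of (\ref{sys}), then $\Psi=B\Phi$ is the Wronski
matrix of the first row of $\Phi$. When $\Delta\not\equiv0$ it solves the
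companion system
\begin{equation}\label{comp}
\Psi'=\mathcal B\Psi,\qquad
\mathcal B=\begin{pmatrix}0&1&&\\&\ddots&\ddots&\\&&0&1\\
d_0&\cdots&d_{m-2}&d_{m-1}\end{pmatrix}.
\end{equation}

\subsection{Behavior at the singular points.}

\begin{lm}\label{poles}
{\rm(i)} For any system (\ref{sys}), the matrix $(z-u_k)^\rho B$ is holomorphic at
$u_k$. It is invertible there iff $\Delta(u_k)\ne0$, and iff $e$ is cyclic for
$A_k$. In that case the functions $(z-u_k)^{m-l}d_l$ are holomorphic at $u_k$, and
their values there depend only on the characteristic polynomial of $A_k$.

{\rm(ii)} Let $A_\infty$ be diagonal with distinct entries. Then $z^\rho BS$ is
holomorphic at $\infty$ and $\deg\Delta\le g$. The matrix is invertible there iff
$\deg\Delta=g$, and iff all $c_j\ne0$. In that case the functions $z^{m-l}d_l$ are
holomorphic at $\infty$, and their values there depend only on $A_\infty$.
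\end{lm}

\begin{proof}
(i) Let $t=z-u_k$. By induction from (\ref{rows}), the row $t^lb_l$ is holomorphic
at $t=0$ with value $e[A_k]_l$. This proves the assertions about $B$ and $\Delta$.
If $e$ is cyclic, the relation $t^mb_m=\sum_l(t^{m-l}d_l)\,t^lb_l$ shows that
$t^{m-l}d_l$ is holomorphic, and that its value $\alpha_l$ at $t=0$ satisfies
$$
e\Big([A_k]_m-\sum_{l=0}^{m-1}\alpha_l[A_k]_l\Big)=0 .
$$
By cyclicity, $[s]_m-\sum_l\alpha_l[s]_l$ must be the characteristic polynomial
of $A_k$.

(ii) The rows $b_lS$ obey (\ref{rows}) with $A$ replaced by
$$
S^{-1}AS-S^{-1}S'=\frac1z
\begin{pmatrix}-\lambda_1^{(\infty)}&c\\0&-M-1\end{pmatrix}+O(z^{-2}),
$$
where $M=\diag(\lambda_2^{(\infty)},\dots,\lambda_m^{(\infty)})$. The row $e$ is
cyclic for this block matrix iff $c$ is cyclic for $M$, that is, iff all
$c_j\ne0$. Now argue as in (i) with $t=z$, and note that
$\det(z^\rho BS)=z^{-g}\Delta(z)\,(1+O(1/z))$.
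\end{proof}

Thus, for a nondegenerate system, all $c_j\neq0$, all $\Delta(u_k)\ne0$, and the
$q_i$ are simple roots of $\Delta$. The exponents in the next lemma are known from
\cite{KO}. Formula (\ref{image}) is all that we need to know about the absence of
logarithms. Conditions of this shape also occur in Wilson's adelic Grassmannian
\cite{Wi}.

\begin{lm}\label{app}
Let $(q,p)$ be one of the pairs of a nondegenerate system, and let $t=z-q$. Then
$L$ has a basis of holomorphic solutions of orders $0,1,\dots,m-2,m$ at $q$. For
every $f$ holomorphic at $q$ there is a number $\alpha(f)$ such that
\begin{equation}\label{image}
Lf=\alpha(f)\Big(\frac1t+p\Big)+O(t),
\end{equation}
and $\alpha(t^{m-1})\ne0$.
\end{lm}

\begin{proof}
The matrix $\Phi$ is holomorphic and invertible at $q$, and $\det B$ has a simple
zero there. So the solutions of $L$ are holomorphic, the $d_l$ have at most simple
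poles, and the Wronskian $W=\det\Psi$ has a simple zero. Choose a basis of
solutions with orders $\nu_1<\dots<\nu_m$. Its Wronskian has order
$\sum_j(\nu_j-j+1)$, which forces $\nu=(0,1,\dots,m-2,m)$.

It follows that every $f$ is the sum of a solution, a constant multiple of
$t^{m-1}$, and a term $O(t^{m+1})$. The operator $L$ sends the last term to
$O(t)$. Write $d_{m-1}=W'/W=1/t+a+O(t)$. Then $p=a+\res_{z=q}d_{m-2}$ by
(\ref{pH}), and
\[
Lt^{m-1}=-(m-1)!\,(d_{m-1}+t\,d_{m-2})+O(t)=-(m-1)!\Big(\frac1t+p\Big)+O(t).
\qedhere
\]
\end{proof}

\subsection{Uniqueness.}

\begin{thm}\label{uniq}
Let $A$ and $\tilde A$ be nondegenerate systems with the same poles, the same
$A_\infty$, the same characteristic polynomials of the residues, and the same
pairs $(q_i,p_i)$. Then they are conjugate by a constant diagonal matrix.
\end{thm}

\begin{proof}
\emph{Step 1: the scalar reductions coincide.} The adjoint operator is
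$$
L^*f=(-\pal)^mf-\sum_{l=0}^{m-1}(-\pal)^l(d_lf).
$$
Let $\kappa$ be the last column of $B^{-1}$, so that $\chi=\Phi^{-1}\kappa$ is the
last column of $\Psi^{-1}$. The entries of $\chi$ form a basis of solutions of
$L^*$. Indeed, by (\ref{comp}) each row $(r_0,\dots,r_{m-1})$ of $\Psi^{-1}$
satisfies $r_l'+r_{l-1}+d_lr_{m-1}=0$, with $r_{-1}=0$. These equations determine
the row linearly from $r_{m-1}$. Applying $(-\pal)^l$ to them and summing gives
$L^*r_{m-1}=0$.

Consider the vector
\begin{equation}\label{v}
v=\Phi\,\tilde L^*\chi=\Phi\,(\tilde L^*-L^*)\chi
=\sum_{l=0}^{m-1}(A-\pal)^l\big((d_l-\tilde d_l)\,\kappa\big).
\end{equation}
The last expression shows that $v$ is rational, and that it can have poles only at
the points $u_k$, $\infty$, $q_i$. We examine these in turn.

At $u_k$, with $t=z-u_k$, Lemma \ref{poles} gives $\kappa=O(t^{m-1})$ and
$d_l-\tilde d_l=O(t^{l-m+1})$. Their product is $O(t^l)$, and $A-\pal$ lowers the
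order by at most one. So $v$ is holomorphic at $u_k$.

At $\infty$ the same lemma gives $\kappa=O(z^m)$ and
$d_l-\tilde d_l=O(z^{l-m-1})$. Their product is $O(z^{l-1})$, and $A-\pal$ lowers
the degree by at least one. So $v=O(1/z)$.

At $q_i$, with $t=z-q_i$, the vector $\chi$ has at most a simple pole. Let $f$ be
holomorphic at $q_i$. As the two systems have the same $p_i$, Lemma \ref{app}
provides a constant multiple $f_1$ of $t^{m-1}$ with $\tilde Lf=Lf_1+O(t)$.
Integrating by parts under the residue at $q_i$, we get
$$
\res\,(f\,\tilde L^*\chi)=\res\,(\chi\,\tilde Lf)=\res\,(\chi\,Lf_1)
=\res\,(f_1\,L^*\chi)=0 .
$$
Since $f$ is arbitrary, $\tilde L^*\chi$ is holomorphic at $q_i$, and so is $v$.

By Liouville's theorem $v=0$. Thus $\tilde L^*-L^*$ has order less than $m$ and
annihilates $m$ independent functions. Hence $\tilde L=L$.

\emph{Step 2: the systems are conjugate.} By Step 1 we can choose fundamental
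matrices with $B\Phi=\tilde B\tilde\Phi$. The rational matrix
$T=B^{-1}\tilde B=\Phi\tilde\Phi^{-1}$ is holomorphic at finite points other than
the $u_k$, and
\begin{equation}\label{T}
T'=AT-T\tilde A .
\end{equation}
By Lemma \ref{poles}, $T$ is also holomorphic at the $u_k$, and $S^{-1}TS$ is
bounded at infinity. Therefore $T=T_0+z\,ae$, with a constant matrix $T_0$ and a
constant column $a$ such that $a_1=0$. For $j\ge2$, the coefficient of $1/z$ in
the $(j,j)$ entry of (\ref{T}) gives $a_j\tilde c_j=0$. So $T$ is constant. By
(\ref{T}) it conjugates $\tilde A$ to $A$. In particular it commutes with
$A_\infty$, and so it is diagonal.
\end{proof}

\subsection{Existence.}

\begin{thm}\label{exist}
A nondegenerate system exists for any distinct poles and any eigenvalues
$\lambda_j^{(k)}$ with total sum zero and with distinct $\lambda_j^{(\infty)}$.
\end{thm}

We use two elementary facts. The first has a familiar counterpart in separation of
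variables \cite{Sk}. The second is pole assignment from control theory \cite{Wo}.

\begin{lm}\label{feedback}
{\rm(i)} For any rational matrix $A(z)$, the determinant of $B$ does not depend on
the first column of $A(z)$.

{\rm(ii)} Let $r$ be cyclic for $M$. Then $r$ is cyclic for $M+vr$ for every column
$v$, and $v$ can be chosen to give $M+vr$ any prescribed eigenvalues.
\end{lm}

\begin{proof}
By induction from (\ref{rows}), replacing $A$ by $A+v(z)e$ adds to $b_l$ a
combination of $b_0,\dots,b_{l-1}$ with rational coefficients. This proves (i).
Likewise $r(M+vr)^l$ differs from $rM^l$ by a combination of $r,\dots,rM^{l-1}$,
so $r$ stays cyclic. Finally,
$$
\det(s-M-vr)=\det(s-M)\Big(1-\sum_{l\ge0}rM^lv\;s^{-l-1}\Big).
$$
So the map from $v$ to the characteristic polynomial is affine and injective. By
dimension it reaches every monic polynomial of that degree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
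We first ignore the prescribed eigenvalues. Take
$$
A(z)=\frac{\tau}{R(z)}
\begin{pmatrix}0&a_2&\cdots&a_m\\&f_2&&\\&&\ddots&\\&&&f_m\end{pmatrix},
\qquad f_j=jz^{n-1}+\varepsilon_j,
$$
where the $a_j$ are monic polynomials of degree $n-2$. Here
$A_\infty=-\tau\diag(0,2,\dots,m)$ and $c_j=\tau$, so $\deg\Delta=g$ for
$\tau\ne0$. The term of highest degree in $\tau$ in $b_l$ is $eA^l$. A Vandermonde
determinant then gives
$$
\lim_{\tau\to\infty}\tau^{-m(m-1)/2}\Delta=\prod_{j=2}^ma_j\prod_{2\le i<j\le m}(f_j-f_i);
$$
this is a case of the semiclassical limit studied in \cite{DM}. The roots of
$f_j-f_i$ are given by $z^{n-1}=(\varepsilon_i-\varepsilon_j)/(j-i)$. So for
generic $\varepsilon_j$ and $a_j$ the limit has $g$ simple roots, all different
from the $u_k$. The system is then nondegenerate for large $\tau$. We now change
its eigenvalues without moving the roots of $\Delta$.

Let $M$ be the lower right $(m-1)\times(m-1)$ block of $A_\infty$. In the
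components of $\Phi$, replace $\phi_i$ by $\phi_i-v_iz\phi_1$ for $i\ge2$, with
constants $v_i$. This gauge transformation has determinant $1$ and fixes $\phi_1$,
so it preserves $\det B$. In each column $j\ge2$ it keeps $A_{1j}$ and replaces
$A_{ij}$, $i\ge2$, by $A_{ij}-v_izA_{1j}$. Thus these columns still have at most
simple poles at the $u_k$ and vanish at infinity. The row $c$ is unchanged, and
$M$ becomes $M+vc$. By Lemma \ref{feedback}(ii) we can give this block the
eigenvalues $\lambda_2^{(\infty)},\dots,\lambda_m^{(\infty)}$, and $c$ is still
cyclic for it.

Next replace the first column of $A(z)$ by zero. The result is a system of the
form (\ref{sys}) with the same $\Delta$. By Lemma \ref{poles}(i), $e$ is cyclic for
each $A_k$. By Lemma \ref{feedback} we can therefore choose the first column of
each $A_k$ so that $A_k$ has the prescribed eigenvalues, again without changing
$\Delta$.

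The first row of $A_\infty$ is now a multiple of $e$. It equals
$\lambda_1^{(\infty)}e$, because the eigenvalues have total sum zero. Diagonalize
$A_\infty$ by a constant conjugation $A\mapsto CAC^{-1}$, where the rows of $C$
are left eigenvectors of $A_\infty$ and the first row is $e$. This replaces $B$ by
$BC^{-1}$, so the roots of $\Delta$ stay where they were.
\end{proof}

\subsection{The rational inverse.}

We use the following form of Zariski's main theorem: \emph{an injective regular
map from a nonempty Zariski open subset of $\C^N$ to $\C^N$ is an isomorphism onto
a Zariski open subset.} Indeed, such a map is dominant by dimension, and it is
birational because the characteristic is zero. A birational morphism with finite
fibers to a normal variety is an open embedding \cite[III.9]{Mu}.

Conjugation by $\diag(D_1,\dots,D_m)$ multiplies $c_j$ by $D_j/D_1$. So every
nondegenerate system is diagonally conjugate to exactly one with
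\begin{equation}\label{norm}
c_2=\dots=c_m=1,
\end{equation}
and this normalization is rational. Let $X$ be the set of all nondegenerate
systems that satisfy (\ref{norm}), with the poles and eigenvalues allowed to vary.

The diagonality of $A_\infty$ and (\ref{norm}) are linear equations. Since
$u_{n-1}\ne u_n$, they can be solved for the off-diagonal entries of $A_n$ and the
entries $(A_{n-1})_{1j}$, $j\ge2$. When the entries of $A_\infty$ are distinct, we
have $\deg\Delta=g$ by Lemma \ref{poles}. Nondegeneracy then says that the
discriminant of $\Delta$ and the numbers $\Delta(u_k)$ are nonzero. Hence $X$ is a
Zariski open subset of $\C^N$, where
$$
N=n+nm^2-m(m-1)-(m-1)=n+(n-1)m^2+1 .
$$
We encode the unordered pairs $(q_i,p_i)$ by $Q(z)=\prod_i(z-q_i)$ and by the
polynomial $P(z)$ of degree less than $g$ with $P(q_i)=p_i$. Their $2g$ free
coefficients are coordinates on the part of the symmetric power of $\C^2$ where
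the $q_i$ are distinct.

\begin{thm}\label{inv}
Let $F$ assign to a point of $X$ its poles, the free coefficients of the
characteristic polynomials of $A_1,\dots,A_n$, the numbers
$\lambda_2^{(\infty)},\dots,\lambda_m^{(\infty)}$, and the free coefficients of
$Q$ and $P$. Then $F$ is an isomorphism of $X$ onto a Zariski open subset of
$\C^N$.
\end{thm}

\begin{proof}
The number of components of $F$ is $n+nm+(m-1)+2g=N$. The residues $p_i$ are
regular functions of the system and of its ordered roots $q_1,\dots,q_g$. The
coefficients of $Q$ and $P$ do not depend on the ordering, so $F$ is regular. The
traces determine $\lambda_1^{(\infty)}$, so $F$ is injective by Theorem
\ref{uniq}. The set $X$ is nonempty by Theorem \ref{exist}, and Zariski's theorem
applies.
\end{proof}

\begin{proof}[Proof of part 1 of Theorem \ref{main}]
By Lemma \ref{poles}, $\mathcal M^\circ$ is defined by the nonvanishing of the
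$c_j$, the $\Delta(u_k)$ and the discriminant of $\Delta$, so it is Zariski open.
It is nonempty by Theorem \ref{exist}. The normalization (\ref{norm}) identifies
it with the part of $X$ where the poles and eigenvalues take the given values. By
Theorem \ref{inv}, $(Q,P)$ maps this part isomorphically onto a Zariski open
subset of $\C^{2g}$. The elementary symmetric functions of the $q_i$ and of the
$p_i=P(q_i)$ are polynomials in the coefficients of $Q$ and $P$. The rational
section is $F^{-1}$, and the assertion about diagonal conjugation is Theorem
\ref{uniq}.
\end{proof}

\begin{rmk}
For $g>0$ the set $\mathcal M^\circ$ is dense, since $\mathcal M$ is known to be
irreducible. Our proof does not use this, but we recall the reason. The tuples
$(A_1,\dots,A_n,A_\infty)$ with zero sum and given simple spectra are the image of
an open subset in a fiber of a quiver moment map \cite[\S3]{CB2}. The quiver is a
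star, with dimension $m$ at the center and $m-1,\dots,1$ along each of its $n+1$
arms. This dimension vector has at least three entries equal to $1$, and
$2m\le(n+1)(m-1)$, so it lies in the set $\Sigma_0$ described in
\cite[\S5]{CB2}. For vectors in $\Sigma_0$ every nonempty fiber is irreducible
\cite[Theorem 1.2]{CB1}. Fixing $A_\infty$ within its conjugacy class preserves
irreducibility, because its centralizer is connected.
\end{rmk}

\section{Darboux coordinates and Hamiltonians.}

Fix the eigenvalues as in Theorem \ref{main}, and let $X_\lambda\subset X$ be the
set of systems with these eigenvalues and with variable poles. By Theorem
\ref{inv} it is a manifold with local coordinates $q,p,u$.

\begin{thm}\label{darboux}
On $X_\lambda$ the form (\ref{Omega}) equals
\begin{equation}\label{final}
\Omega=\sum_{i=1}^g\delta p_i\wedge\delta q_i
-\sum_{k=1}^n\delta\mathcal H_k\wedge\delta u_k .
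\end{equation}
\end{thm}

\begin{proof}
Write $A_k=G_k\Lambda_kG_k^{-1}$ with
$\Lambda_k=\diag(\lambda_1^{(k)},\dots,\lambda_m^{(k)})$. As $e$ is cyclic for
$A_k$, no eigenvector has first component zero. We fix $G_k$ by
$eG_k=(1,\dots,1)$. Since $\delta A_k=[\delta G_k\,G_k^{-1},A_k]$, formula
(\ref{omega}) reads
$$
\omega=\sum_{k=1}^n\tr\big(\Lambda_k\,G_k^{-1}\delta G_k\wedge G_k^{-1}\delta G_k\big).
$$
By Theorem \ref{inv}, the coefficients of both sides of (\ref{final}) are
holomorphic in $(q,p,u,\lambda)$. By continuity we may therefore assume that no two
eigenvalues of the same matrix $A_k$, $k=1,\dots,n,\infty$, differ by an integer.

Near each $x\in\{u_1,\dots,u_n,q_1,\dots,q_g,\infty\}$ we choose a fundamental
matrix $\Phi_x$, holomorphic in the parameters, and denote its first row by
$(y_1,\dots,y_m)$. Put $t=z-x$ for finite $x$, and $t=z$ at infinity.
\begin{itemize}
\item At $u_k$ take the Frobenius solution $\Phi_x=(G_k+O(t))\,t^{\Lambda_k}$. Then
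$y_j\sim t^{\lambda_j^{(k)}}$.
\item At $q_i$ let $\nu=(0,1,\dots,m-2,m)$. By Lemma \ref{app} there is a unique
$\Phi_x$ such that the coefficient of $t^{\nu_l}$ in $y_j$ is $1$ for $l=j$ and
$0$ for $l\ne j$. Then $y_j\sim t^{\nu_j}$.
\item At $\infty$ take $\Phi_x=(1+O(1/z))\,z^{-A_\infty}$. The first row of
(\ref{sys}) and the normalization (\ref{norm}) give
$$
y_1\sim z^{-\lambda_1^{(\infty)}},\qquad
y_j\sim\frac{z^{-\lambda_j^{(\infty)}-1}}{\lambda_1^{(\infty)}-\lambda_j^{(\infty)}-1}
\quad(j\ge2).
$$
\end{itemize}
We compute the two sides of Lemma \ref{gauge}. The form $w(\Phi_x)$ is holomorphic
at $x=q_i$. Applying Lemma \ref{local} with $K=0$ at the other points gives
$$
\sum_x\res_{z=x}w(\Phi_x)=\omega+\sum_{k=1}^n\delta H_k\wedge\delta u_k=\Omega .
$$

In all three cases $y_j\sim a_jt^{\nu_j}$, where the $a_j$ are nonzero, the
$\nu_j$ are distinct, and \emph{neither depends on the parameters}. The Wronski
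matrix therefore has the form
$$
B\Phi_x=t^{-\rho}\,G\;t^{\diag(\nu_1,\dots,\nu_m)},
$$
where $G$ is holomorphic at $x$ and its value there is the constant invertible
matrix $(a_j[\nu_j]_l)_{l,j}$. So in Lemma \ref{local} we have $\gamma_0=0$, and
infinity contributes nothing. Thus
$$
\sum_x\res_{z=x}w(B\Phi_x)
=\sum_{x\ne\infty}\delta\Big(\frac12\res_{z=x}\tr\mathcal B^2\Big)\wedge\delta x .
$$
By (\ref{comp}) we have $\frac12\tr\mathcal B^2=d_{m-2}+\frac12d_{m-1}^2$. In view
of (\ref{pH}), the last sum is the right-hand side of (\ref{final}).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Part 2 is (\ref{final}) at fixed $u$. For part 3, note that the Schlesinger flows
commute with diagonal conjugations. The $k$-th flow is thus represented on
$X_\lambda$ by a vector field $\xi$ as in Lemma \ref{kernel}, the conjugation being
the diagonal one that maintains (\ref{norm}). Take $\eta=\pal/\pal p_i$ and
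$\eta=\pal/\pal q_i$ in that lemma. By (\ref{final}) we obtain
$$
-\xi q_i+\frac{\pal\mathcal H_k}{\pal p_i}=0,\qquad
\xi p_i+\frac{\pal\mathcal H_k}{\pal q_i}=0 .
$$
These are the equations (\ref{ham}).
\end{proof}

\begin{ex}
For $m=2$ we have $g=n-2$, $\Delta=RA_{12}$ and
$$
d_1=\tr A+\frac{A_{12}'}{A_{12}},\qquad
d_0=A_{11}'-\det A-A_{11}\frac{A_{12}'}{A_{12}} .
$$
So the $q_i$ are the zeros of $A_{12}(z)$, and
$$
p_i=A_{22}(q_i)+\sum_{j\ne i}\frac1{q_i-q_j}-\sum_{k=1}^n\frac1{q_i-u_k}.
$$
Up to a sign and a shift of the momenta, these are the usual coordinates of the
Garnier system.
\end{ex}

\end{document}
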